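\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\bI}{\overline{\mathsf{I}}}
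\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cosh}{Cosh}
\DeclareMathOperator{\Sinh}{Sinh}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{On the weight-graded Euler characteristics of $\cH_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cH_{g,n}$ be the moduli stack of smooth $n$-pointed hyperelliptic curves of genus $g\ge2$. Brandt, Chan and Kannan expressed its $S_n$-equivariant weight zero compactly supported Euler characteristic as a sum over graphs, one genus at a time. We evaluate these sums in all genera at once: their generating function is a combination of three plethystic logarithms, built from the solution of two quadratic functional equations. This is the weight zero case of a formula that holds in every weight. In each weight the formula needs a finite amount of input, independent of $g$ and $n$, and we compute that input in all weights up to five. In weight zero we also determine the two individual cohomology groups in terms of the homology of free Lie algebras, show that they have a common constituent in every genus, and prove that for each $n$ the numerical Euler characteristic is a polynomial in $g$.
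\end{abstract}
\maketitle

\section{Introduction}

Fix $g\ge 2$, and write $\cH_{g,n}$ for the stack of smooth complex hyperelliptic curves of genus $g$ with $n$ distinct ordered marked points. Its rational cohomology with compact supports has a mixed Hodge structure and a compatible action of $S_n$. Our subject is the generating function
\[
\se_g:=\sum_{n\ge0}\sum_{i}(-1)^i\ch_n H^i_c(\cH_{g,n};\QQ)\in K[[p_1,p_2,\ldots]].
\]
Here $\ch_n$ is the Frobenius characteristic, the $p_k$ are the power sums, and $K$ is the Grothendieck ring of graded-polarizable rational mixed Hodge structures, tensored with $\QQ$. The ring $K$ is graded by weight, and we put $\LL=[\QQ(-1)]$. The weight $k$ component of $\se_g$ records the equivariant Euler characteristics of $\mathrm{Gr}^W_kH^*_c(\cH_{g,n};\QQ)$ for all $n$.

The weight zero component is the series $\sh_g$ of Brandt--Chan--Kannan. Their main theorem \cite[Theorem A]{BCK} writes $\sh_g$ as a sum over trees with $2g+2$ legs and over the automorphisms of their double covers. They evaluate this sum by computer for $g\le7$; in genus $7$ it involves $2789$ trees. Our first result evaluates it for all $g$.

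Put $P_k=1+p_k$ and let $x$ be a further variable. Let $\psi_k$ be the continuous ring endomorphism with $\psi_k(x)=x^k$ and $\psi_k(p_j)=p_{jk}$ that acts on $K$ as the $k$th Adams operation. The plethystic exponential and its inverse are
\[
\Exp f=\exp\Big(\sum_{k\ge1}\frac{\psi_kf}{k}\Big),\qquad \Log f=\sum_{k\ge1}\frac{\mu(k)}{k}\log\psi_kf .
\]

\begin{mainthm}\label{thm:A}
There is a unique pair of power series $S=1+O(x)$ and $c=O(x)$, with coefficients in $\QQ[[p_1,p_2,\ldots]]$, such that
\begin{equation}\label{eq:system}
(1+c)^2-x^2S^2=\psi_2(1+c+xS),\qquad
\Big(S-\frac{c}{P_1}\Big)\Big(S-\frac{cP_1}{P_2}\Big)=\psi_2\Big(S-\frac{c}{P_1}\Big).
\end{equation}
For every $g\ge2$, the series $\sh_g$ is the coefficient of $x^{2g+2}$ in
\begin{equation}\label{eq:A}
\frac{P_1^2+P_2}{2}\,\Log S-\frac{P_1^2-P_2}{2}\,\Log\Big(S-\frac{c}{P_1}\Big)-xP_1\Log(1+c+xS).
\end{equation}
\end{mainthm}

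The equations \eqref{eq:system} give each coefficient of $c$ and $S$ directly in terms of the earlier ones, and no graphs are enumerated. Appendix~\ref{sec:calc} carries this out by hand for $g=2$.

Theorem~\ref{thm:A} is the weight zero case of a formula for the whole of $\se_g$. To state it, consider the rank one local system of square roots of the resultant $\prod_{i\le a,\,j\le b}(u_i-v_j)$. Let $I^i_{a,b}$ be the $i$th intersection cohomology group of $\bA^{a+b}$ with these coefficients. It is a pure Hodge structure of weight $i$ with an action of $S_a\times S_b$. Take Frobenius characteristics in an alphabet $X$ for $S_a$ and an alphabet $W$ for $S_b$, and set
\[
\sI_{a,b}=\sum_i(-1)^i\ch I^i_{a,b},\qquad \bI_{a,b}=\sum_i(-1)^i\,\LL^{a+b-i}\ch I^i_{a,b}.
\]
Say that $(a,b)$ has \emph{type} $0$, $1$ or $2$ if it is (even, even), (odd, even) or (even, odd), respectively. Let $\sI_\sigma$ and $\bI_\sigma$ be the sums of these series over all $(a,b)$ of type $\sigma$. Finally, put
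\[
A_0=\frac{P_1^2+P_2}{2P_1},\qquad A_1=x,\qquad A_2=\frac{P_1^2-P_2}{2P_1}.
\]

\begin{mainthm}\label{thm:B}\leavevmode
\begin{enumerate}
\item There are unique $X,W,S\in K[[x,p_1,p_2,\ldots]]$, with constant terms $0,0,1$, such that
\begin{equation}\label{eq:fixed}
\sI_\sigma[X,W]=SA_\sigma\qquad(\sigma=0,1,2).
\end{equation}
For every $g\ge2$, the series $(\LL^3-\LL)\,\se_g$ is the coefficient of $x^{2g+2}$ in
\begin{equation}\label{eq:B}
P_1\Exp\big(\LL\Log(P_1/S)\big)\sum_{\sigma=0}^2A_\sigma\,\bI_\sigma[X,W].
\end{equation}
\item For each $k$, the components of weight at most $k$ of all the $\sI_{a,b}$, and of all the $\se_g$, are determined by the finitely many $\sI_{a,b}$ with $a,b\le k$.
\item We have $\sI_{0,b}=h_b[W]$, and $\sI_{b,a}$ is obtained from $\sI_{a,b}$ by exchanging $X$ and $W$. Modulo terms of weight at least $6$, the nonzero $\sI_{a,b}$ with $1\le a\le b$ are
\begin{align*}
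\sI_{2,b}&\equiv \LL\, h_2[X]h_b[W] &&(b=2,3),\\
\sI_{2,b}&\equiv \LL\, h_2[X]h_b[W]+\LL^2h_2[X]s_{b-2,2}[W] &&(b\ge4),\\
\sI_{3,4}&\equiv \LL^2h_3[X]s_{2,2}[W]-\MM\, e_3[X]e_4[W],\\
\sI_{4,4}&\equiv \LL^2(h_4+s_{2,2})[X]\,h_4[W]+\LL^2h_4[X]s_{2,2}[W]-\MM\, e_4[X]e_4[W],\\
\sI_{4,b}&\equiv \LL^2(h_4+s_{2,2})[X]\,h_b[W] &&(b\ge5).
\end{align*}
Here $\MM$ is the Hodge structure of rank $2$ and weight $5$ attached to the cusp form of weight $6$ for $\Gamma(2)$.
\end{enumerate}
\end{mainthm}

Parts (1) and (3) together compute the equivariant Euler characteristic of $\cH_{g,n}$ in every weight up to five, for all $g$ and $n$. It vanishes in weights $1$ and $3$. Corollary~\ref{cor:low} gives closed formulas in weights $2$ and $5$ in terms of the two series of Theorem~\ref{thm:A}. We do not have a closed form for the input in weights six and higher, although it can be found by finite linear algebra (Remark~\ref{rem:nichols}).

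The proof makes no use of admissible covers. Write a hyperelliptic curve as $w^2=f(t)$. The roots $u_i$ of $f$ and the $t$-coordinates $v_j$ of the marked points then carry the local system above. We allow all these points to collide, and extend the local system as an intersection complex. The compactly supported cohomology of this complex has high weight, so it is nearly invisible in low weight. On the other hand, stratifying by collisions expresses it as the series we want, composed with the series of stalks. Theorem~\ref{thm:B} comes from inverting this composition.

\subsection{The two weight zero cohomology groups}
The weight zero cohomology of $\cH_{g,n}$ lies in degrees $2g-2+n$ and $2g-1+n$. In \cite[\S1.1]{BCK} it is left open whether there is cancellation between these degrees in $\sh_g$. Our next result separates them.

Let $L$ be the free Lie algebra on $\QQ^n$, and let $\bS_\lambda$ be the Schur functor of a partition $\lambda$. Consider the adjoint action $\QQ^n\otimes\bS_\lambda L\to\bS_\lambda L$, restricted to the part that is linear in each of the $n$ generators. Let $\Phi^0_\lambda(n)$ be its cokernel and $\Phi^1_\lambda(n)$ its kernel, both tensored with the sign representation of $S_n$. Define numbers $m_g(\lambda)$ by requiring that the substitution $P_k\mapsto\psi_k(1+h_1+h_2+\cdots)$ send $-\sh_g/P_1$ to $\sum_\lambda m_g(\lambda)s_{\lambda'}$, where $\lambda'$ is the conjugate partition. Theorem~\ref{thm:A} computes these numbers.

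\begin{mainthm}\label{thm:C}
Let $g\ge2$.
\begin{enumerate}
\item The $m_g(\lambda)$ are nonnegative integers, and for $\epsilon=0,1$ there are $S_n$-equivariant isomorphisms
\[
W_0H^{2g-1+n-\epsilon}_c(\cH_{g,n};\QQ)\cong\bigoplus_\lambda\Phi^\epsilon_\lambda(n)^{\oplus m_g(\lambda)}.
\]
\item Both groups are nonzero for every $n\ge4$.
\item For $n=6$, both groups contain the Specht module $V_{3,2,1}$. Thus $\sh_g$ is not cancellation-free in any genus.
\end{enumerate}
\end{mainthm}

For $g=2$, the decomposition in (1) is due to Petersen and Tommasi, and its multiplicities to Gadish and Hainaut \cite[\S1.4]{GH}; see also \cite{BCGY}. It is reported in \cite{GH} that Petersen and Tommasi know the decomposition to extend to $\cH_{g,n}$. We include a proof because we know of no published one. Our contribution to (1) is the evaluation of the multiplicities in every genus. The representations $\Phi^\epsilon_\lambda(n)$ do not depend on $g$ and are tabulated for $n\le10$ in \cite{GH}, so in that range both groups are now determined for all $g$. A closed form for the $\Phi^\epsilon_\lambda(n)$ is an open problem, which we do not solve.

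\subsection{Related work on the cohomology of $\cH_{g,n}$}
Gorsky \cite{Gor} computed the specialization of $\se_g$ that forgets the Hodge structure. In genus two, all weights are accessible through Petersen's work on local systems on the moduli space of abelian surfaces \cite{Pet15}. Bergstr\"om--Diaconu--Petersen--Westerland \cite{BDPW} give a plethystic formula for the stable homology of braid groups with symplectic coefficients, which concerns the opposite end of the weight filtration. We are not aware of an earlier formula, valid for all $g$ and $n$, in any positive weight.

\subsection{Relation to point-counting}
The groups $I^i_{a,b}$ come from the theory of multiple Dirichlet series. Diaconu and Pa\c{s}ol \cite{DP} characterized the series attached to moments of quadratic $L$-functions by twisted multiplicativity, a local-to-global duality and a bound on weights. They expressed its coefficients recursively through the cohomology of local systems on hyperelliptic moduli spaces, and computed the first few families of coefficients. Sawin \cite{Saw} showed that such coefficients are traces of Frobenius on stalks of intersection complexes; see also \cite{SW}. Lemmas~\ref{lem:stalk} and~\ref{lem:factor} and Proposition~\ref{prop:F}(2) are equivariant Hodge-theoretic forms of those ideas. We use the relation in the other direction: we find the stalks in low weight independently, and then solve for the moduli spaces.

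Bergstr\"om \cite{Ber} gave recursions in the genus for the point counts of $\cH_{g,n}$, and determined the equivariant counts for $n\le7$. Using his work, \cite[Proposition C]{BCK} gives the numerical weight zero Euler characteristic $\chi^0_c(\cH_{g,n})$ as a polynomial in $g$ for $n\le9$. Theorem~\ref{thm:A} extends this to all $n$.

\begin{mainprop}\label{prop:D}
For each $n\ge4$ there is a polynomial $F_n$, of degree exactly $2\lfloor n/2\rfloor-2$, such that $\chi^0_c(\cH_{g,n})=F_n(g)$ for all $g\ge2$. It is given by \eqref{eq:Fn} below, and it satisfies $(-1)^{n-1}F_n(g)\ge n!\,g(g-1)/24$ for all integers $g\ge2$.
\end{mainprop}

\subsection{Relation to previous work on $\cM_{g,n}$}
For $\cM_{g,n}$, the weight zero graph sum was brought into closed form by Chan--Faber--Galatius--Payne \cite{CFGP}, who proved a conjecture of Zagier. Weight two was treated by Payne--Willwacher \cite{PW}. Theorem~\ref{thm:A} and Corollary~\ref{cor:low} are the hyperelliptic counterparts of those results.

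\section{Symmetric functions and mixed Hodge structures}\label{sec:prelim}

In this section we fix notation and state the general facts that we use. Cohomology has rational coefficients, and $\Conf_n$ is the space of $n$ distinct ordered points of $\bA^1$.

\subsection{Weights}
A \emph{variation} means an admissible variation of mixed Hodge structure. By Saito's theory \cite{Sai}, the exact sequences of a stratification, Leray spectral sequences, K\"unneth isomorphisms and Poincar\'e--Verdier duality respect mixed Hodge structures. The functors $f_!$ and $f^*$ do not raise weights, $f_*$ does not lower them, and intermediate extension preserves purity. In particular, if $\WW$ is pure of weight $w$ on a smooth variety $T$, then $H^j_c(T;\WW)$ has weights at most $w+j$ and $H^j(T;\WW)$ has weights at least $w+j$. Equivariance under a finite group can be checked on the underlying sheaves. On the stack $\cH_g=\cH_{g,0}$ we work equivariantly on the finite \'etale cover given by level $3$ structures. This cover is a smooth affine scheme, since the coarse space $\cM_{0,2g+2}/S_{2g+2}$ is affine.

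We write $e(T,\WW)=\sum_j(-1)^j[H^j_c(T;\WW)]\in K$. The operation $\psi_k$ multiplies weights by $k$. Looking at lowest weights shows that $\LL-1$ and $\LL^3-\LL$ are not zero divisors in $K$.

\subsection{Plethysm}
Give $x$ degree $1$ and $p_k$ degree $k$, and let $\fm\subset K[[x,p_1,p_2,\ldots]]$ be the ideal of series with no constant term. For a symmetric function $f$ and $B\in\fm$, the plethysm $f[B]$ is obtained by substituting $\psi_kB$ for $p_k$. Thus $\Exp B=\sum_nh_n[B]$. Put
\[
\Cosh B=\sum_{n\text{ even}}h_n[B],\qquad \Sinh B=\sum_{n\text{ odd}}h_n[B].
\]
Since $\Cosh B\pm\Sinh B=\exp\sum_k(\pm1)^k\psi_kB/k$, we have
\begin{equation}\label{eq:pyth}
(\Cosh B)^2-(\Sinh B)^2=\psi_2\Exp B .
\end{equation}
Throughout we put $Y=\Log P_1$. By \eqref{eq:pyth}, $A_0=\Cosh Y$ and $A_2=\Sinh Y$.

Let $M$ be a graded mixed Hodge structure with an action of $S_a\times S_b$, and write $\sum_i(-1)^i[M^i]=\sum M_{\mu\nu}[V_\mu\boxtimes V_\nu]$ with $M_{\mu\nu}\in K$. The \emph{characteristic} of $M$ is $M[X,W]=\sum M_{\mu\nu}s_\mu[X]s_\nu[W]$. We use the same notation for any number of symmetric groups. The alphabets are independent, so an identity between characteristics remains true when they are replaced by arbitrary elements of $\fm$.

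We use the standard fact that plethysm corresponds to composition of symmetric sequences \cite[\S5]{GP}, in the following form. Let $M_{k,l,m}$ be graded mixed Hodge structures with actions of $S_k\times S_l\times S_m$. Let $\mathcal B,\mathcal B',\mathcal B''$ be functors from nonempty finite coloured sets and their bijections to graded mixed Hodge structures, with total characteristics $B,B',B''$. Given a coloured set, consider its partitions into blocks of three kinds. To a partition with $k,l,m$ blocks of the three kinds, attach the tensor product of $M_{k,l,m}$ with the values of $\mathcal B$, $\mathcal B'$, $\mathcal B''$ on the respective blocks. Permutations of blocks act with Koszul signs. Then the direct sum over all partitions has total characteristic $\sum M_{k,l,m}[B,B',B'']$. We call this the \emph{composition rule}.

\section{The intersection complex of the resultant}\label{sec:IC}

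In this section we study the groups $I^i_{a,b}$ and the stratification of $\bA^{a+b}$ by collisions.

For an invertible function $f$ on a smooth variety, let $\cL(f)$ be the anti-invariant part of the direct image of $\QQ$ along the double cover $w^2=f$. It is a variation of rank one and weight zero, and $\cL(ff')\cong\cL(f)\otimes\cL(f')$. A group that preserves $f$ acts on $\cL(f)$, by fixing $w$. The isomorphism $\cL(fh^2)\cong\cL(f)$ is equivariant if the group also preserves $h$.

Let $\Res=\prod_{i\le a,\,j\le b}(u_i-v_j)$, which is invariant under $S_a\times S_b$. Let $\cI_{a,b}$ be the intermediate extension of $\cL(\Res)$ to $\bA^{a+b}$, shifted so that it lies in degree zero where $\Res\ne0$. By definition, $I^i_{a,b}=H^i(\bA^{a+b};\cI_{a,b})$. Exchanging the two sets of coordinates gives $I^*_{a,b}\cong I^*_{b,a}$, and $I^*_{0,b}$ is the trivial representation in degree zero.

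\subsection{The stalks}

\begin{lemma}\label{lem:stalk}\leavevmode
\begin{enumerate}
\item Along the small diagonal, the $i$th cohomology sheaf of $\cI_{a,b}$ is constant with fibre $I^i_{a,b}$. This Hodge structure is pure of weight $i$.
\item The characteristic of $H^*_c(\bA^{a+b};\cI_{a,b})$ is $\bI_{a,b}$.
\item Let $a,b\ge1$. Then $I^i_{a,b}=0$ unless $1\le i\le a+b-2$. Hence $\bI_{a,b}$ has weights at least $a+b+2$.
\item $I^*_{a,b}=0$ if $ab$ is odd, or if $\min(a,b)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\cI_{a,b}$ is constructible for a stratification by cones, so restriction from global sections to the stalk at $0$ is an isomorphism. It is also invariant under simultaneous translation of all coordinates. In degree $i$, global cohomology has weights at least $i$ and the stalk has weights at most $i$. This proves (1).

Put $N=a+b$. Since $\cL(\Res)$ is equivariantly self-dual, duality gives $H^{2N-i}_c(\bA^N;\cI_{a,b})\cong(I^i_{a,b})^\vee(-N)$. A polarization identifies this with $I^i_{a,b}(i-N)$, which proves (2).

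In (3), we have $I^0_{a,b}=0$ because the local system is nontrivial. The upper bound is the support condition for an intersection complex along the small diagonal, which has codimension $N-1$.

For (4), the pullback of $\cI_{a,b}$ under the scaling map $\Gm\times\bA^N\to\bA^N$ is $\cL(s^{ab})\boxtimes\cI_{a,b}$, where $s$ is the coordinate on $\Gm$. Along $\Gm\times\{0\}$ this pullback is constant, and it also has monodromy $(-1)^{ab}$. So the stalk vanishes if $ab$ is odd. If $\min(a,b)=1$, then $\Res=0$ is a normal crossings divisor with monodromy $-1$ around each branch, and the intermediate extension is the extension by zero.
\end{proof}

\subsection{Stratification by collisions}
Fix a partition of the $a+b$ coordinates into $r$ blocks, where the $j$th block contains $a_j$ of the $u$'s and $b_j$ of the $v$'s. The type of the block is the type of $(a_j,b_j)$. Let $\Res'$ be the product of those factors of $\Res$ that involve two different blocks. On the open set where coordinates in different blocks are distinct, we have
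\begin{equation}\label{eq:factor}
\cI_{a,b}\cong\big(\cI_{a_1,b_1}\boxtimes\cdots\boxtimes\cI_{a_r,b_r}\big)\otimes\cL(\Res'),
\end{equation}
because both sides are intermediate extensions of the same variation. The isomorphism is determined by its restriction to a dense open set, so it is equivariant for the stabilizer of the partition.

The \emph{stratum} of the partition is the locus where two coordinates agree exactly when they lie in the same block. It is a copy of $\Conf_r$, with coordinates $t_1,\ldots,t_r$.

\begin{lemma}\label{lem:factor}
If some $a_jb_j$ is odd, then $\cI_{a,b}$ vanishes on the stratum. Otherwise its cohomology sheaves there are, equivariantly for the stabilizer of the partition,
\[
I^*_{a_1,b_1}\otimes\cdots\otimes I^*_{a_r,b_r}\otimes\cL\Big(\prod(t_i-t_j)\Big),
\]
where $i$ runs over the blocks of type $1$ and $j$ over the blocks of type $2$.
\end{lemma}

\begin{proof}
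Apply \eqref{eq:factor} and Lemma~\ref{lem:stalk}. On the stratum, $\Res'=\prod_{i\ne j}(t_i-t_j)^{a_ib_j}$, a product over ordered pairs. If no $a_jb_j$ is odd, then $a_ib_j$ is odd exactly when $i$ has type $1$ and $j$ has type $2$. So $\Res'$ differs from the product in the statement by the square of $\prod_{i\ne j}(t_i-t_j)^{\lfloor a_ib_j/2\rfloor}$. This last function is invariant under the stabilizer.
\end{proof}

Let $\cL_{k,l}$ be the pullback of $\cL(\Res)$ to $\Conf_{k+l+m}$, where the first $k$ points are the $u$'s and the next $l$ are the $v$'s. For $B_0\in1+\fm$ and $B_1,B_2\in\fm$, define
\[
\mathbf F_\sigma(B_0,B_1,B_2)=\sum_{(k,l)\text{ of type }\sigma}\ \sum_{m\ge0}H^*_c(\Conf_{k+l+m};\cL_{k,l})[B_1,B_2,B_0-1].
\]

\begin{proposition}\label{prop:F}
For $\sigma=0,1,2$, the following identities hold.
\begin{enumerate}
\item $\mathbf F_\sigma(SB_0,SB_1,SB_2)=\Exp(\LL\Log S)\,\mathbf F_\sigma(B_0,B_1,B_2)$ for every $S\in1+\fm$.
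\item $\mathbf F_\sigma(\sI_0,\sI_1,\sI_2)=\bI_\sigma$.
\item Let $U_{a,b}\subset\Conf_a\times\bA^b$ be the open set where $\Res\neq0$. Then
\[
\mathbf F_\sigma(\Cosh W,X,\Sinh W)=\sum_{(a,b)\text{ of type }\sigma}H^*_c(U_{a,b};\cL(\Res))[X,W].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), consider $H^*_c(\Conf_{k+l+m}\times\bA^n;\cL_{k,l})$, and substitute $\Log S$ for the alphabet of $S_n$. By the K\"unneth formula, the sum of the characteristics is the right side. Now stratify by collisions. Each of the first $k+l+m$ points is joined by a possibly empty set of the last $n$ points, which multiplies its contribution by $S$. The remaining blocks are nonempty sets of the last $n$ points, and they contribute $S-1$. So the blocks that do not enter the local system contribute $(B_0-1)S+(S-1)=SB_0-1$ in total. The composition rule gives the left side.

For (2), stratify $\bA^{a+b}$ by collisions. A stratum that contributes, with $k$ blocks of type $1$ and $l$ blocks of type $2$, satisfies $(k,l)\equiv(a,b)$ modulo $2$. The identity now follows from Lemmas~\ref{lem:stalk}(2) and~\ref{lem:factor} and the composition rule.

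The proof of (3) is the same. Indeed, $U_{a,b}$ is the union of the strata in which each block is either a single $u$ or a set of $v$'s.
\end{proof}

\section{Formulas for $\se_g$ and $\sh_g$}\label{sec:formula}

In this section we relate the series $\mathbf F_\sigma$ to $\cH_{g,n}$, and prove Theorems~\ref{thm:B}(1) and~\ref{thm:A}.

For $m\ge1$, let $\Poly_m=\Conf_m/S_m$ be the space of monic squarefree polynomials $f$ of degree $m$. Let $\VV$ be the variation on $\Poly_m$ given by $H^1$ of the smooth projective curve $w^2=f(t)$. We use the same letter for the corresponding variations on $\Conf_m$ and on $\cH_g$. The groups $H^*_c(\bA^1\smallsetminus f^{-1}(0);\cL(f))$ are the anti-invariant part of the compactly supported cohomology of the affine curve. They lie in degree one and form a variation $\UU$. If $m$ is odd, then $\UU=\VV$. If $m$ is even, the curve has two points at infinity, which are not permuted by monodromy because $f$ is monic. In that case there is an exact sequence
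\begin{equation}\label{eq:U}
0\to\QQ\to\UU\to\VV\to0.
\end{equation}

For a variation $\WW$ on $T$, put
\[
\sE(T,\WW)=\sum_\lambda(-1)^{|\lambda|}e(T,\bS_\lambda\WW)\,s_{\lambda'}[Y].
\]
This is the sum over $b$ of the characteristics of $H^*_c(T;\WW^{\otimes b})$, with $\WW$ placed in degree one. A superscript $+$ or $-$ will restrict the sum to even or odd $|\lambda|$.

\begin{lemma}\label{lem:moduli}
For $g\ge2$ we have
\begin{equation}\label{eq:local}
\se_g=\Exp\big((1+\LL)Y\big)\,\sE(\cH_g,\VV).
\end{equation}
Moreover, $(\LL^3-\LL)\,\sE(\cH_g,\VV)$ is the coefficient of $x^{2g+2}$ in $\sum_\sigma A_\sigma\mathbf F_\sigma(A_0,A_1,A_2)$.
\end{lemma}

\begin{proof}
Let $\cC^n$ be the $n$th fibre power of the universal curve over $\cH_g$. Stratifying by collisions gives
\[
\sum_nH^*_c(\cC^n)[Y]=\sum_nH^*_c(\cH_{g,n})[\Exp Y-1]=\se_g.
\]
The fibres of the universal curve have cohomology $\QQ$, $\VV$, $\QQ(-1)$. So the Leray and K\"unneth formulas give \eqref{eq:local}.

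The space of squarefree binary forms of degree $2g+2$ is a torsor over $\cH_g$ under the group $\mathrm{GL}_2/\mu_{g+1}$ \cite{AV}. This group is connected and has class $(\LL-1)(\LL^3-\LL)$. Passing to the torsor therefore multiplies $\sE(\cH_g,\VV)$ by that class. The space of forms is also the disjoint union of $\Gm\times\Poly_{2g+2}$ and $\Gm\times\Poly_{2g+1}$, and on each piece $\VV$ pulls back to $\cL(s)\boxtimes\VV$. Now $e(\Gm,\cL(s^b))$ equals $\LL-1$ for even $b$ and $0$ for odd $b$. Hence
\[
(\LL^3-\LL)\,\sE(\cH_g,\VV)=\sE^+(\Poly_{2g+2},\VV)+\sE^+(\Poly_{2g+1},\VV).
\]
By \eqref{eq:U}, we have $\sE(\Poly_m,\VV)=\Exp(Y)\,\sE(\Poly_m,\UU)$ for even $m$. So the right side equals
\[
\Cosh Y\cdot\sE^+(\Poly_{2g+2},\UU)+\sE^+(\Poly_{2g+1},\UU)+\Sinh Y\cdot\sE^-(\Poly_{2g+2},\UU).
\]
Finally, substitute $X=x$ and $W=Y$ in Proposition~\ref{prop:F}(3). The first substitution takes $S_a$-invariants and multiplies by $x^a$. Projecting $U_{a,b}/S_a$ to $\Poly_a$ shows that the three series $\sE^\pm$ above are the coefficients of $x^{2g+2}$, $x^{2g+1}$, $x^{2g+2}$ in $\mathbf F_\sigma(A_0,A_1,A_2)$ for $\sigma=0,1,2$, respectively.
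\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The equations \eqref{eq:fixed} say that $S=\sI_0[X,W]/A_0$ and that $(X,W)$ is a fixed point of the map
\[
(X,W)\mapsto\big(SA_1-(\sI_1[X,W]-X),\ SA_2-(\sI_2[X,W]-W)\big)
\]
on $\fm\times\fm$. We have $A_1,A_2\in\fm$, and $\sI_1-X$ and $\sI_2-W$ only have terms with $a+b\ge3$. So if two pairs agree in degrees less than $d$, their images agree in degrees less than $d+1$. Hence there is a unique fixed point, and it is obtained by iteration.

By Proposition~\ref{prop:F}(1) and (2),
\[
\bI_\sigma[X,W]=\mathbf F_\sigma(SA_0,SA_1,SA_2)=\Exp(\LL\Log S)\,\mathbf F_\sigma(A_0,A_1,A_2).
\]
Substitute this into Lemma~\ref{lem:moduli}, and use $\Exp((1+\LL)Y)=P_1\Exp(\LL\Log P_1)$.
\end{proof}

The iteration shows two further things. The series $X,W,S$ have nonnegative weights. Also, their components of weight at most $k$ depend only on the components of weight at most $k$ of the $\sI_\sigma$.

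\begin{proof}[Proof of Theorem~\ref{thm:A}]
On series of nonnegative weight, taking the weight zero component is a ring homomorphism that commutes with all $\psi_k$. In this proof, $X,W,S$ denote the weight zero components of the solution of \eqref{eq:fixed}. By Lemma~\ref{lem:stalk}(3), only the $\sI_{a,b}$ with $ab=0$ contribute in weight zero. Therefore
\begin{equation}\label{eq:zero}
\Cosh X+\Cosh W-1=SA_0,\qquad\Sinh X=Sx,\qquad\Sinh W=SA_2.
\end{equation}
By the same iteration, the solution of \eqref{eq:zero} is unique and has rational coefficients. At $x=0$ it is $(X,W,S)=(0,Y,1)$.

Put $c=\Cosh X-1$. Then \eqref{eq:zero} gives
\begin{equation}\label{eq:XW}
\Exp X=1+c+xS,\qquad\Exp W=P_1S-c,\qquad\Cosh W-\Sinh W=\frac{P_2}{P_1}S-c.
\end{equation}
Identity \eqref{eq:pyth} for $X$ is the first equation in \eqref{eq:system}. For $W$, after division by $P_2$, it is the second. Write $c_m$ and $S_m$ for the coefficients of $x^m$. For $m\ge1$, the equations \eqref{eq:system} express $2c_m$ and $2S_m-(1/P_1+P_1/P_2)c_m$ in terms of earlier coefficients. So their solution is unique.

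Modulo weights at least $4$, Lemma~\ref{lem:stalk}(3) gives $\bI_0\equiv1$, $\bI_1\equiv\LL X$ and $\bI_2\equiv\LL W$. Hence the weight two component of \eqref{eq:B} is
\[
\LL P_1\big(xX+A_2W-A_0\Log(S/P_1)\big).
\]
The weight two component of $(\LL^3-\LL)\se_g$ is $-\LL\sh_g$. Substituting \eqref{eq:XW} and discarding terms that do not involve $x$, we obtain \eqref{eq:A}.
\end{proof}

\section{The stalks in low weight}\label{sec:low}

In this section we prove the remaining parts of Theorem~\ref{thm:B}. The top weights of $\bI_{a,b}$ come from two places: the locus where $f(t)=\prod_i(t-u_i)$ is a square, and the open set $U_{a,b}$. Separating the squares is the usual way to find the main term in a moment of quadratic $L$-functions; compare \cite{BDPW}. Define
\[
\Sigma=\Exp\big(\LL^{-1}\Log(\bI_0+\bI_2)\big),\qquad
\sC_{a,b}=(-1)^b\Big(H^*\big(\Conf_a;(\UU^\vee(-1))^{\otimes b}\big)\otimes\sgn_b\Big)[X,W],
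\]
and let $\Sigma_{a,b}$ be the part of $\Sigma$ of bidegree $(a,b)$.

\begin{proposition}\label{prop:squares}
For $a,b\ge1$, we have $\sI_{a,b}\equiv\Sigma_{a,b}+\sC_{a,b}$ modulo weights at least $b+2$. The term $\sC_{a,b}$ has weights at least $b$.
\end{proposition}

\begin{proof}
We compute $\bI_{a,b}$ by cutting $\bA^{a+b}$ into pieces.

The locus where $f$ is a square is the union of the strata in which every $a_j$ is even. On these strata the local system in Lemma~\ref{lem:factor} is trivial. Summed over all $a$ and $b$, this locus therefore contributes $\mathbf F_0(\sI_0+\sI_2,0,0)$. By Proposition~\ref{prop:F}(1), this equals $\Exp(\LL\Log(\sI_0+\sI_2))$.

Cut the complement by recording which $u$'s coincide and which $v$'s lie at each root of $f$. Consider one piece $T$. On it, $f$ has $r$ distinct roots, of multiplicities $a_1,\ldots,a_r$. Suppose $b_j$ of the $v$'s lie at the $j$th root, and the other $b_0$ avoid the roots. Apply \eqref{eq:factor}, with these $b_0$ coordinates as one further block. It shows that the cohomology sheaves of $\cI_{a,b}$ on $T$ are $\bigotimes_jI^*_{a_j,b_j}$ tensored with a variation $\cL$ of rank one and weight zero.

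On a fibre of $T\to\Conf_r$, the variation $\cL$ is $\cL(f)^{\boxtimes b_0}$. Since $f$ is not a square, its compactly supported cohomology on the fibre lies in degree $b_0$. So $H^*_c(T;\cL)$ has degrees, and hence weights, at most $2r+b_0$. By Lemma~\ref{lem:stalk}(3) and (4), the weights of $I^*_{a_j,b_j}$ are at most $b_j+\max(a_j,2)-2$. Thus $T$ contributes in weights at most
\[
b+\sum_{j=1}^r\max(a_j,2).
\]
This is at most $2a+b-2$ unless every $a_j=1$. If every $a_j=1$, then by Lemma~\ref{lem:stalk}(4) only the piece $U_{a,b}$ contributes. Its contribution is $(-1)^b$ times the characteristic of $H^*_c(\Conf_a;\UU^{\otimes b})\otimes\sgn_b$.

Now apply the ring involution that replaces each coefficient $M\in K$ in bidegree $(a,b)$ by $\LL^{a+b}M^\vee$. It commutes with all $\psi_k$, exchanges $\sI_{a,b}$ and $\bI_{a,b}$, and sends weight $w$ to weight $2a+2b-w$. It takes the contribution of the squares to $\Sigma$. By Poincar\'e duality, it takes the contribution of $U_{a,b}$ to $\sC_{a,b}$. All other contributions acquire weights at least $b+2$.

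Finally, the graded pieces of $\UU^\vee(-1)$ are $\VV$ and, for even $a$, $\QQ(-1)$. Their weights are at least $1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
The series $\bI_0+\bI_2-1$ has weights at least $2$. So $\Sigma$ has nonnegative weights, and its components of weight at most $k$ depend only on the components of $\bI_0+\bI_2$ of weight at most $k+2$. By Lemma~\ref{lem:stalk}(3), these involve only the pairs $(a,b)$ with $ab=0$ or $a+b\le k$. For $b>k$, Proposition~\ref{prop:squares} shows that $\sI_{a,b}$ agrees with $\Sigma_{a,b}$ in weights at most $k$. The case $a>k$ follows by symmetry.

The components of $\se_g$ of weight at most $k$ are determined by those of \eqref{eq:B} of weight at most $k+2$. In \eqref{eq:B}, every term that involves $X$, $W$ or $S$ has a coefficient of weight at least $2$. So we only need $X,W,S$ in weights at most $k$ and the $\bI_\sigma$ in weights at most $k+2$. All of these are now determined.
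\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
The first sentence was noted in Section~\ref{sec:IC}. By Lemma~\ref{lem:stalk}(4), we may assume that $2\le a\le b$ and that $ab$ is even. For $a=2$ we have $\VV=0$, so $\sC_{2,b}$ has weights at least $2b\ge b+2$ and can be ignored.

Modulo weights at least $6$, Lemma~\ref{lem:stalk} gives $\bI_0+\bI_2\equiv\Exp(\LL W)+\LL^2h_2[X]$. Hence $\Sigma\equiv\Exp(W)(1+\LL h_2[X])$ modulo weights at least $4$. Since $\sI_{2,2}$ and $\sI_{2,3}$ have weights at most $3$, Proposition~\ref{prop:squares} gives them exactly: $\sI_{2,b}=\LL h_2[X]h_b[W]$ for $b=2,3$.

We now know all the terms with $a+b\le5$. Therefore, modulo weights at least $8$,
\[
\bI_0+\bI_2\equiv\Exp(\LL W)+\LL^2h_2[X]+\LL^3h_2[X]h_2[W].
\]
To the same precision, its plethystic logarithm is $\LL W+\LL^2h_2[X]+\LL^3h_2[X](h_2[W]-W)$. Using $h_2[h_2]=h_4+s_{2,2}$, we obtain, modulo weights at least $6$,
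\[
\Sigma\equiv\Exp(W)\Big(1+\LL h_2[X]+\LL^2h_2[X](h_2[W]-W)+\LL^2(h_4+s_{2,2})[X]\Big).
\]
Since $h_{b-2}h_2-h_{b-1}h_1=s_{b-2,2}$, this proves the assertion when $a=2$ or $b\ge6$.

It remains to compute $\sC_{a,b}$ in weights at most $5$ for $(a,b)=(3,4)$, $(4,4)$ and $(4,5)$. Here the curves have genus one, and the monodromy of $\VV$ is Zariski dense in $\mathrm{SL}_2$. So odd tensor powers of $\VV$ have no invariants. It follows that $\sC_{4,5}\equiv0$. It also follows that for $a=3,4$ only $H^0(\Conf_a;\VV^{\otimes4})$ and $W_5H^1(\Conf_a;\VV^{\otimes4})$ contribute to $\sC_{a,4}$. The first group is the space of $\mathrm{SL}_2$-invariants, and it contributes $\LL^2h_a[X]s_{2,2}[W]$.

For the second, consider the fibre bundle $\Conf_a\to\cM_{0,4}$ given by the four branch points, one of which is $\infty$ if $a=3$. The base is the modular curve of $\Gamma(2)$. Our family is a quadratic twist of the pullback of the Legendre family, so $\VV^{\otimes4}$ is pulled back from the base. The fibres are smooth connected rational varieties, so their $H^1$ has weight $2$. The Leray spectral sequence therefore gives
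\[
W_5H^1(\Conf_a;\VV^{\otimes4})=W_5H^1(\cM_{0,4};\VV^{\otimes4}).
\]
By the Eichler--Shimura isomorphism \cite{Zuc}, for even $d$ the Hodge structure $W_{d+1}H^1(\cM_{0,4};\Sym^d\VV)$ has types $(d+1,0)$ and $(0,d+1)$, and its part of type $(d+1,0)$ is the space of cusp forms of weight $d+2$ for $\Gamma(2)$. This space has dimension $0,0,1$ for $d=0,2,4$. So only $\Sym^4\VV\subset\VV^{\otimes4}$ contributes, and it contributes $\MM$. The group $S_a$ acts on the cusp form through its quotient $\mathrm{SL}_2(\ZZ/2)$. It acts by the sign character, since there is no cusp form of weight $6$ and level one. After the twist by $\sgn_b$, the contribution is $-\MM\,e_a[X]e_4[W]$.
\end{proof}

\begin{corollary}\label{cor:low}
Let $S$ and $c$ be as in Theorem~\ref{thm:A}. Put $X=\Log(1+c+xS)$, $W=\Log(P_1S-c)$ and $\ell=\Log(S/P_1)$. For $g\ge2$, the components of $\se_g$ of weights $1$ and $3$ vanish. The component of weight $2$ is the coefficient of $x^{2g+2}$ in
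\[
\LL P_1\left(\frac{h_2[X]\,(SA_0-c-1-h_2[W])+c\,h_2[W]}{S}+\ell\,(xX+A_2W)-A_0\big(h_2[X]+h_2[W]+e_2[\ell]\big)\right).
\]
The component of weight $5$ is the coefficient of $x^{2g+2}$ in $-\MM\,P_1\,e_4[X]\,e_4[W]/S$.
\end{corollary}

\begin{proof}
Write $\tilde X,\tilde W,\tilde S$ for the full solution of \eqref{eq:fixed}, and put $\tilde\ell=\Log(\tilde S/P_1)$. Their weight zero components are $X,W,S,\ell$. They have no components of weight $1$ or $3$, because the $\sI_\sigma$ have none. Modulo weights at least $8$, the expression \eqref{eq:B} equals $P_1(A_0+\LL N_1+\LL^2N_2+\LL^3N_3)$. Here each $N_i$ is a polynomial over $\QQ$ in the $A_\sigma$ and the images of $\tilde X,\tilde W,\tilde\ell$ under the $\psi_j$, and
\[
N_1=x\tilde X+A_2\tilde W-A_0\tilde\ell,\qquad
N_2=A_0\big(h_2[\tilde X]+h_2[\tilde W]+e_2[\tilde\ell]\big)-\tilde\ell\,(x\tilde X+A_2\tilde W).
\]
So, modulo weights at least $6$, the series $\se_g$ is the coefficient of $x^{2g+2}$ in $-P_1(1+\LL^2)(N_1+\LL N_2+\LL^2N_3)$. This proves the vanishing.

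Let $k$ be $2$ or $5$, and let a prime denote the component of weight $k$. These are the lowest positive weight and the lowest odd weight that occur. So primed terms enter linearly, and their images under $\psi_j$ with $j\ge2$ do not enter. By \eqref{eq:zero}, the equation $\sigma=0$ in \eqref{eq:fixed} gives
\[
A_0S'=S\,(xX'+A_2W')+\sI_0'[X,W].
\]
Since $\ell'=S'/S$, we get $N_1'=-\sI_0'[X,W]/S$. By Theorem~\ref{thm:B}(3), for $k=5$ we have $\sI_0'=-\MM e_4[X]e_4[W]$, and for $k=2$ we have
\[
\sI_0'=\LL\big(h_2[X](\Cosh W-1-h_2[W])+(\Cosh X-1)h_2[W]\big).
\]
Finally, $\Cosh X=1+c$ and $\Cosh W=SA_0-c$.
\end{proof}

\begin{remark}\label{rem:nichols}
Since $I^i_{a,b}$ is pure, the weight-graded Euler characteristics depend only on its underlying representation. This has an algebraic description, which is not used in our proofs. Let $E$ and $F$ be vector spaces. Give $E\oplus F$ the braiding that is the flip on $F\otimes E$ and minus the flip on the other three summands of its tensor square. Let $\mathfrak B$ be its Nichols algebra, the quotient of the tensor algebra by the kernels of the braided symmetrizers. Kapranov and Schechtman \cite[\S3.3]{KS} identify the homology of a Nichols algebra with the corresponding intersection cohomology. In our case, the part of $\mathrm{Tor}^{\mathfrak B}_{a+b-i}(\QQ,\QQ)$ of bidegree $(a,b)$ is $(I^i_{a,b}\otimes E^{\otimes a}\otimes F^{\otimes b})^{S_a\times S_b}$. So the input to Theorem~\ref{thm:B} in any given weight is computed by a finite part of the bar complex of $\mathfrak B$.
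\end{remark}

\section{Numerical Euler characteristics}\label{sec:numerical}

In this section we solve \eqref{eq:system} after forgetting the $S_n$-actions, and prove Proposition~\ref{prop:D}. Define power series in $\phi$, with coefficients in $\QQ[z]$, by
\[
\Delta=1-\phi-\sqrt{(1-\phi)^2-z\phi^2},\qquad G=1+\frac{\phi/2+\Delta/z}{1-\phi/2-\Delta}.
\]
For $j\ge2$, put
\[
Q_j(z)=\sum_iq_{j,i}z^i=\frac1j\,[\phi^{j-1}]\Big(1+\frac1{(1-\phi)^2-z\phi^2}\Big)G^j,\qquad
a_j(g)=\sum_i\frac{q_{j,i}}{2^{j+1}(g+1)}\binom{g+j-1-i}{2j-1}.
\]
For example, $Q_2=2$ and $a_2(g)=g(g-1)/24$. We also put $a_1(g)=1/2$.

\begin{proposition}\label{prop:egf}
Let $g\ge2$, and put $\kappa=t^2/(1+t)$. Then
\[
\sum_{n\ge0}\chi^0_c(\cH_{g,n})\frac{t^n}{n!}=-(1+t)\sum_{j\ge1}a_j(g)\,\kappa^j .
\]
\end{proposition}

\begin{proof}
The left side is obtained from $\sh_g$ by setting $p_1=t$ and $p_k=0$ for $k\ge2$. Write $1+t=e^y$, $z=x^2$ and $\delta=1-z$, so that $\kappa=2\cosh y-2$.

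When all $p_k$ vanish, the solution of \eqref{eq:system} is $S=1/\delta$, $c=z/\delta$. This determines the specialization of every term to which some $\psi_k$ with $k\ge2$ is applied. So \eqref{eq:system} becomes
\begin{equation}\label{eq:num}
(1+c)^2-zS^2=1/\delta,\qquad(e^yS-c)(e^{-y}S-c)=1.
\end{equation}
We may therefore write $1+c\pm xS=\delta^{-1/2}e^{\pm\alpha}$ and $e^{\pm y}S-c=e^{\pm\beta}$. Let $\Psi$ be the specialization of \eqref{eq:A}, divided by $-(1+t)$. Let $\equiv$ denote congruence modulo $\QQ[[x]]+\kappa\,\QQ[[x]]$. Then
\[
\Psi\equiv x\alpha+(\beta-y)\sinh y-\cosh y\,\log S.
\]
Differentiate the identity $S\cosh y=\cosh\beta+\delta^{-1/2}\cosh\alpha-1$ with respect to $x$, and divide by $S$. This gives
\[
\cosh y\;\partial_x\log S=\sinh y\;\partial_x\beta+x\,\partial_x\alpha+\frac{x(1+c)}{\delta S}.
\]
Hence $\partial_x\Psi\equiv\alpha-x(1+c)/(\delta S)$. Define $\phi$ by $(1+c)/S=1-\delta\phi$; it vanishes at $t=0$. Since $e^{2\alpha}=(1-\delta\phi+x)/(1-\delta\phi-x)$, we obtain
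\[
\partial_x\Psi\equiv xR(\phi),\qquad\text{where}\quad R(\phi)=\phi+\frac1{2x}\log\frac{1-(1-x)\phi}{1-(1+x)\phi}.
\]
Note that $R'(\phi)=1+1/((1-\phi)^2-z\phi^2)$.

The first equation in \eqref{eq:num} says that $1/S=\delta(1-\phi-\Delta)$. The second says that $(S-c)^2-1=\kappa Sc$, and we have $S-c=1+\delta\phi S$. After division by $S^2$, it becomes $\delta^2\phi\,(2-\phi-2\Delta)=\kappa\,(z+\delta\Delta)$. Equivalently,
\[
\phi=\frac{\kappa z}{2\delta^2}\,G(\phi).
\]
By Lagrange inversion, for $j\ge2$ the coefficient of $\kappa^j$ in $R(\phi)$ is $z^jQ_j(z)/(2^j\delta^{2j})$. The coefficient of $z^g$ in this rational function is $(2g+2)a_j(g)$. Thus the coefficient of $x^{2g+2}$ in $\Psi$ is a power series in $\kappa$, in which $\kappa^j$ has coefficient $a_j(g)$ for $j\ge2$. The two remaining coefficients follow from the known values $\chi^0_c(\cH_{g,0})=0$ and $\chi^0_c(\cH_{g,2})=-1$ \cite[Proposition C]{BCK}.
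\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
For $n\ge4$, Proposition~\ref{prop:egf} shows that $\chi^0_c(\cH_{g,n})$ equals
\begin{equation}\label{eq:Fn}
F_n(g):=(-1)^{n-1}\,n!\sum_{j=2}^{\lfloor n/2\rfloor}\binom{n-j-2}{j-2}a_j(g).
\end{equation}
The series $\Delta$, $G$ and $R'$ have nonnegative coefficients, and in each of them the coefficient of $\phi^m$ has degree at most $m/2$ in $z$. So all $q_{j,i}\ge0$, we have $q_{j,0}>0$, and $q_{j,i}=0$ unless $i\le(j-1)/2$. In that range $0\le j-2-i<2j-1$, so each binomial coefficient in $a_j(g)$ vanishes at $g=-1$. Therefore $a_j$ is a polynomial of degree exactly $2j-2$, and it is nonnegative at all integers $g\ge2$. The term $j=\lfloor n/2\rfloor$ of \eqref{eq:Fn} gives the degree, and the term $j=2$ gives the inequality.
\end{proof}

\section{The weight zero cohomology groups}\label{sec:groups}

In this section we prove Theorem~\ref{thm:C}. Call a variation on $\cH_g$ \emph{effective} if each of its composition factors occurs in $\VV^{\otimes r}(-l)$ for some $r,l\ge0$. Put $\mathsf T(\WW)=W_0H^{2g-1}_c(\cH_g;\WW)$.

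\begin{lemma}\label{lem:exact}
If $\WW$ is effective, then $W_0H^i_c(\cH_g;\WW)=0$ for $i\ne2g-1$. Hence $\mathsf T$ is exact on effective variations. It vanishes on $\VV^{\otimes r}(-l)$ for $l\ge1$.
\end{lemma}

\begin{proof}
Polarizable pure variations are semisimple, so it suffices to treat $\WW=\VV^{\otimes r}(-l)$. The stack $\cH_g$ has a smooth affine finite cover of dimension $2g-1$. So $H^i_c(\cH_g;\WW)=0$ for $i<2g-1$, by Artin vanishing.

The Leray spectral sequence of the smooth projective morphism $\cC^r\to\cH_g$ degenerates. Thus $H^i_c(\cH_g;\VV^{\otimes r})$ is a subquotient of $H^{i+r}_c(\cC^r)$. Since $\cC^r$ is smooth of dimension $2g-1+r$, this group has nonnegative weights, and its weights are positive if $i>2g-1$. A twist by $\QQ(-l)$ raises the weights by $2l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
If $|\lambda|$ is odd, the hyperelliptic involution acts on $\bS_\lambda\VV$ by $-1$, so this variation has no cohomology. By \eqref{eq:local} and Lemma~\ref{lem:exact},
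\begin{equation}\label{eq:mult}
-\sh_g/P_1=\sum_\lambda\dim\mathsf T(\bS_\lambda\VV)\;s_{\lambda'}[Y].
\end{equation}
The substitution that defines $m_g(\lambda)$ sends $\psi_kY$ to $p_k$. Hence $m_g(\lambda)=\dim\mathsf T(\bS_\lambda\VV)$.

Let $\pi\colon\cH_{g,n}\to\cH_g$ be the forgetful map. Getzler's resolution of the diagonals \cite{Get} gives an $S_n$-equivariant spectral sequence of variations converging to $R^*\pi_!\QQ$. Its first page $\cK$ has the following description; see also \cite{Pet20}. Over a curve $C$, it is the multilinear part of the Chevalley--Eilenberg chain complex of the graded Lie algebra $H^*(C)\otimes L$, tensored with $\sgn_n$. A chain with $k$ factors, whose degrees in $H^*(C)$ sum to $q$, has bidegree $(n-k,q)$. It is pure of weight $q$, so the spectral sequence degenerates at the second page. In particular, $R^j\pi_!\QQ$ is effective. By Lemma~\ref{lem:exact} and the Leray spectral sequence of $\pi$, we have isomorphisms of $S_n$-representations
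\[
W_0H^{2g-1+j}_c(\cH_{g,n})\cong\mathsf T(R^j\pi_!\QQ)\cong\mathsf T(H^j\cK).
\]

Let $\cK'$ be the quotient complex obtained by replacing $H^*(C)$ with the square-zero algebra $H^*(C)/H^2(C)$. The kernel of $\cK\to\cK'$ consists of sums of variations $\VV^{\otimes r}(-l)$ with $l\ge1$. So $\mathsf T(H^j\cK)\cong\mathsf T(H^j\cK')$, by Lemma~\ref{lem:exact}. Up to the twist by $\sgn_n$, the complex $\cK'$ is the multilinear part of the chain complex of $L$ with coefficients in
\[
\Sym(L\otimes\VV)=\bigoplus_\lambda\bS_\lambda L\otimes\bS_\lambda\VV,
\]
with homological degree $\epsilon$ placed in degree $n-\epsilon$. Since $L$ is free, its homology with coefficients in a module $M$ is computed by the two-term complex $\QQ^n\otimes M\to M$. Hence $H^{n-\epsilon}\cK'=\bigoplus_\lambda\Phi^\epsilon_\lambda(n)\otimes\bS_\lambda\VV$. Applying $\mathsf T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2) and (3)]
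Specialize \eqref{eq:mult} as in Proposition~\ref{prop:egf}. Since $\kappa=y^2+y^4/12+\cdots$, the coefficients of $y^2$ and $y^4$ give
\[
\sum_{|\lambda|=2}m_g(\lambda)=1,\qquad\sum_{|\lambda|=4}m_g(\lambda)\dim V_\lambda=g^2-g+1.
\]
So some partition of $2$ and some partition of $4$ occur in (1).

Let $\Lie=\sum_{m\ge1}\frac1m\sum_{d\mid m}\mu(d)p_d^{m/d}$ be the characteristic of the free Lie algebra. The virtual representation $(\Phi^0_\lambda(n)-\Phi^1_\lambda(n))\otimes\sgn_n$ has as its characteristic the degree $n$ part of $(1-p_1)s_\lambda[\Lie]$. For $|\lambda|=2$, the dimensions have exponential generating function $\frac12(1-t)\log^2(1-t)$. Thus
\[
\dim\Phi^0_\lambda(n)-\dim\Phi^1_\lambda(n)=(n-2)!\Big(1-\sum_{i=1}^{n-2}\frac1i\Big),
\]
which is negative for $n\ge4$. So the group in degree $2g-2+n$ is nonzero. The group in degree $2g-1+n$ has larger dimension, by Proposition~\ref{prop:D}. This proves (2).

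The character of $V_{3,2,1}$ takes the values $16,-2,-2,1$ on the cycle types $1^6$, $3\,1^3$, $3^2$, $5\,1$, and it vanishes on all others. In particular, it is unchanged by the sign twist, and we may set the even power sums to zero when computing its multiplicity. Then
\[
\Lie=p_1+\tfrac12p_1^2+\tfrac13(p_1^3-p_3)+\tfrac14p_1^4+\tfrac15(p_1^5-p_5)+\cdots.
\]
The degree six parts of $(1-p_1)\Lie^2$, of $(1-p_1)\Lie^4$ and of $(1-p_1)\Lie\cdot\psi_3\Lie$ are
\[
-\tfrac{13}{180}p_1^6+\tfrac19p_1^3p_3+\tfrac19p_3^2-\tfrac25p_1p_5,\qquad
\tfrac56p_1^6-\tfrac43p_1^3p_3,\qquad-\tfrac16p_1^3p_3-\tfrac13p_3^2 .
\]
Their inner products with $s_{3,2,1}$ are $-2$, $16$ and $1$. So the multiplicity of $V_{3,2,1}$ in $\Phi^0_\lambda(6)-\Phi^1_\lambda(6)$ is $-1$ if $|\lambda|=2$. If $|\lambda|=4$, it is $\frac13(2\dim V_\lambda+\chi^\lambda(3\,1))$, which is positive. Therefore $V_{3,2,1}$ occurs in $\Phi^1_\lambda(6)$ for every partition of $2$, and in $\Phi^0_\lambda(6)$ for every partition of $4$. This proves (3).
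\end{proof}

\appendix
\section{Calculations}\label{sec:calc}

In this appendix we compare our formulas with the tables of \cite{BCK}. Put $\tau=\frac12(1/P_1+P_1/P_2)$ and $\rho=P_2/P_4$. Solving \eqref{eq:system} gives
\begin{align*}
c&=x^2+\tau x^4+\Big(2\tau^2-\tau+\frac{\rho}{2}-\frac1{2P_2}\Big)x^6+\cdots,\\
S&=1+\tau x^2+\Big(\frac{3\tau^2}2+\frac\rho4-\frac3{4P_2}\Big)x^4+\tau\Big(3\tau^2-\tau+\frac\rho2-\frac3{2P_2}\Big)x^6+\cdots.
\end{align*}
Consider the coefficient of $x^6$ in \eqref{eq:A}. The terms $k=1$ and $k=5$ of the plethystic logarithms together contribute $P_1(2/P_2-\tau^2)/3$. The terms $k=3$ contribute $-P_1^2/(6P_3)-P_2P_3/(6P_6)$. Therefore
\[
\sh_2=-\frac1{12P_1}+\frac{P_1}{2P_2}-\frac{P_1^3}{12P_2^2}-\frac{P_1^2}{6P_3}-\frac{P_2P_3}{6P_6},
\]
in agreement with \cite[Table 1]{BCK}.

The first polynomials of Section~\ref{sec:numerical} are
\[
Q_2=2,\qquad Q_3=4+\tfrac13z,\qquad Q_4=9+2z,\qquad Q_5=22+\tfrac{17}2z+\tfrac15z^2 .
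\]
They give $F_n$ for all $n\le11$. For instance, $F_{10}=-10!\,(a_2+5a_3+6a_4+a_5)$, and so
\[
\chi^0_c(\cH_{7,10})=-10!\,\Big(\frac74+5\cdot\frac{49}{12}+6\cdot\frac92+\frac{1619}{640}\Big)=-187595730.
\]
This is the last entry of \cite[Table 3]{BCK}.

\end{document}
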